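\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mb}{\overline{M}}
\newcommand{\Po}{\mathbb{P}^1}
\newcommand{\F}{\mathbb{F}}

\title{The $p$-rank stratification of the moduli space of double covers of an arbitrary fixed curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be any smooth projective curve of genus $h\ge1$ in characteristic $p>2$. We prove that the $p$-rank strata of the space of double covers of $X$ with $2n$ branch points are non-empty and pure of the expected dimension once $n$ exceeds an explicit bound, linear in $h$ and equal to $2h-1$ for $p\ge7$. Artin--Schreier curves show that a linear bound is unavoidable. For general $X$ we determine the dimension and non-emptiness of the strata for all $n$.
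\end{abstract}

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>2$. Unless stated otherwise, curves are smooth, projective and connected. The $p$-rank $f_C$ of a curve $C$ is defined by $\#\mathrm{Jac}(C)[p](k)=p^{f_C}$. It is also the \emph{stable rank} of Frobenius on $H^1(C,\OO_C)$, that is, the rank of all sufficiently high iterates. This paper is about how the $p$-rank varies among the double covers of one given curve.

Faber and van der Geer \cite{FvdG} proved that the curves of $p$-rank at most $f$ form a locus of pure codimension $g-f$ in $\overline{\M}_g$, and Glass and Pries \cite{GP} proved the analogous result for double covers of $\Po$. Chang, Dragutinovi\'c, Groen, Lin, Pacheco-Tallaj and Singhal \cite[Theorem 1.1]{CDG} treated the locus $\overline{\mathcal B}_{E,g}\subset\overline{\M}_g$ of double covers of a fixed elliptic curve $E$: its $p$-rank $\le f$ stratum is pure of dimension $g-2+f-f_E$. They raise the question of other base curves in \cite[\S A.3]{CDG}, and point to the boundary as the obstacle. For a base of higher genus, the results we know of are of a different kind. The base is generic or varies in moduli in the work of Nakajima \cite{Na}, Bouw \cite{Bo} and Ozman and Pries \cite{OP}. Raynaud \cite{Ra} allows any base, but obtains ordinary Prym varieties from cyclic covers of large degree.

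Fix a curve $X$ of genus $h\ge1$, and let $M_{X,n}$ be the $2n$-dimensional variety of double covers $Y\to X$ with $2n\ge2$ branch points. The Prym variety of such a cover has dimension $d=n+h-1$ and $p$-rank $f_Y-f_X$. We index the strata by this difference:
\[
V_f(M_{X,n})=\{Y\to X : f_Y-f_X\le f\},\qquad 0\le f\le d .
\]
The expected codimension is $d-f$, so the expected dimension is
\[
\rho=n-h+1+f .
\]
Our main result makes no assumption on $X$. Put
\[
n_0=\begin{cases}2h-1&\text{if }p\ge7,\\
\max\{2h-1,\ \lfloor 5h/2\rfloor-3\}&\text{if }p=5,\\
\max\{2h-1,\ 4h-5\}&\text{if }p=3.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $X$ be any curve of genus $h\ge1$, let $n\ge n_0$ and let $0\le f\le n+h-1$. Every irreducible component of $V_f(M_{X,n})$ has dimension $n-h+1+f$, and its generic member has $p$-rank $f_X+f$. If $n>n_0$, then $V_f(M_{X,n})$ is non-empty.
\end{theorem}

For $h=1$ we have $n_0=1$, and $Y$ has genus $g=n+1$. After subtracting $1$ for the translations of $E$, we recover the dimension formula of \cite{CDG} for smooth covers, for all $g\ge2$ and $p>2$. Non-emptiness can fail for $n=n_0$, by \cite[Corollary 1.2]{CDG}. In higher genus the formula does not extend to the closure in $\overline{\M}_g$; see Remark~\ref{rem:stable}.

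The second theorem describes what happens for smaller $n$.

\begin{theorem}\label{thm:all}
Let $n\ge1$ and $0\le f\le n+h-1$.
\begin{enumerate}
\item For every $X$ we have $\dim V_f(M_{X,n})\le f+\beta(n)$, where
\[
\beta(n)=\max\Big\{\,n-h+1,\ \Big\lfloor\frac n2\Big\rfloor+1,\ \Big\lfloor\frac{2n+4h-4}{p+1}\Big\rfloor\Big\}.
\]
\item Let $h\ge2$. For all $X$ in a dense open subset of $\M_h$, independent of $n$ and $f$, the locus $V_f(M_{X,n})$ is non-empty if and only if $\rho\ge0$, and it is then pure of dimension $\rho$.
\item For every $p>2$ there are curves $X$ of arbitrarily large genus $h$ such that, for $n=\frac{p}{p-1}h-p+\frac12$, we have $\dim V_0(M_{X,n})>n-h+1>0$.
\end{enumerate}
\end{theorem}

Thus the hypothesis on $n$ in Theorem~\ref{thm:main} cannot be dropped, nor replaced by $\rho\ge0$. The bound $n_0$ has the right order of growth, but we do not determine the optimal constant.

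\begin{corollary}\label{cor:same}
Every curve $X$ of genus $h\ge2$ has a double cover $Y\to X$ with $f_Y=f_X$. It can be chosen with at most $2h-2$ branch points if $f_X>0$, and with at most $2h+2$ if $f_X=0$. For general $X$, no such cover has fewer than $2h-2$ branch points.
\end{corollary}

\subsection{Structure of this paper}

The upper bounds in \cite{FvdG,GP,CDG} are proved by induction through the boundary. For special $X$ the boundary strata are too large, however large $n$ is, so we argue at the generic point of a stratum instead.

Section~\ref{sec:moduli} sets up a compactification of $M_{X,n}$, which we use only for lower bounds and existence. Section~\ref{sec:strata} contains the upper bound. A cover whose Prym variety is not ordinary carries an anti-invariant function defined modulo $p^m$-th powers. Differentiating such functions along a stratum gives linear relations among the velocities of the branch points. At a branch point where no relation is obtained, all these functions must vanish to order $p$. The degree of the canonical class and Clifford's theorem then limit the loss. The infinitesimal study of $p$-rank strata goes back to Koblitz \cite{Ko}, and for $m=1$ our functions are sections of the sheaf of locally exact differentials used by Raynaud \cite{Ra}.

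Corollary~\ref{cor:same} is proved in Section~\ref{sec:same}, and Theorem~\ref{thm:all}(3) in Section~\ref{sec:explicit}. Appendix~\ref{app} contains the Chern class computation behind the existence statements. It follows the approach of Kleiman and Laksov \cite{KL} to special divisors, and uses an analogue of van der Geer's formula \cite{vdG} for the classes of the $p$-rank strata of $\mathcal A_g$.

\section{Moduli of double covers of $X$}\label{sec:moduli}

Let $X^{(2n)}$ be the symmetric power of $X$, and for $n\ge1$ define
\[
\mb_{X,n}=\{(L,D)\in\mathrm{Pic}^n(X)\times X^{(2n)} : L^{2}\cong\OO_X(D)\}.
\]
Since $p\neq2$, this is a finite \'etale cover of $X^{(2n)}$. A point $(L,D)$ determines a reduced, possibly singular double cover $\pi:Y=\mathrm{Spec}(\OO_X\oplus L^{-1})\to X$, with involution $\iota$. The curve $Y$ is smooth exactly when $D$ is reduced, and these points form the open subset $M_{X,n}$. We let $M_{X,0}$ be the finite set of connected \'etale double covers.

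Superscripts $\pm$ denote the eigenspaces of $\iota$. The space $H^1(Y,\OO_Y)^-=H^1(X,L^{-1})$ has dimension $d=n+h-1$. Let $f(L,D)$ be the stable rank of Frobenius on it. By Artin--Schreier theory,
\begin{equation}\label{eq:AS}
f(L,D)=\dim_{\F_p}H^1_{\text{\'et}}(Y,\F_p)^- .
\end{equation}
For smooth $Y$ this is $f_Y-f_X$. We write $V_f(\mb_{X,n})$ for the locus $f(L,D)\le f$. For $f\ge d$, the locus $V_f$ is the whole space. A negative upper bound on a dimension means that the set is empty.

The following is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:lower}
Let $n\ge1$ and $0\le f\le d$. The locus $V_f(\mb_{X,n})$ is closed, and each of its components has dimension at least $\rho$. It is non-empty if $\rho\ge0$.
\end{proposition}

\subsection{The boundary $\mb_{X,n}-M_{X,n}$}

Given $(L,D)$, write $D=D'+2G$ with $G$ effective and $D'$ reduced of degree $2n'$, and put $L'=L(-G)$. The normalization $\nu:Y'\to Y$ is the cover defined by $(L',D')$. We call $(L,D)$ \emph{split} if $Y'=X\sqcup X$. Otherwise $(L',D')\in M_{X,n'}$. Let $c$ be the number of points at which $D$ has positive even multiplicity.

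\begin{lemma}\label{lem:boundary}
If $(L,D)$ is split, then $f(L,D)=f_X+c-1$. Otherwise $f(L,D)=f(L',D')+c$.
\end{lemma}

\begin{proof}
The map $\nu$ is bijective except over these $c$ points. Over each of them it identifies two points exchanged by $\iota$. Hence $\nu_*\F_p/\F_p$ is a sum of $c$ skyscraper sheaves $\F_p$ on which $\iota$ acts by $-1$. As $Y$ is connected, we get an exact sequence
\[
0\to H^0(Y',\F_p)^-\to\F_p^{\,c}\to H^1_{\text{\'et}}(Y,\F_p)^-\to H^1_{\text{\'et}}(Y',\F_p)^-\to0 .
\]
Now apply \eqref{eq:AS}.
\end{proof}

\begin{corollary}\label{cor:boundary}
The split points of $V_f(\mb_{X,n})$ form a set of dimension at most $f+1-f_X$. The other points of $V_f(\mb_{X,n})-M_{X,n}$ form a set of dimension at most
\[
\max\{\dim V_{f-c}(M_{X,n'})+c\ :\ 0\le n'<n,\ 0\le c\le f\},
\]
where empty strata are omitted.
\end{corollary}

\begin{proof}
The pair $(L,D)$ is determined by $(L',D')$, the $c$ points, and one of finitely many choices of multiplicities.
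\end{proof}

\section{The $p$-rank stratification of $M_{X,n}$}\label{sec:strata}

\subsection{Functions modulo $p^m$-th powers}\label{sec:functions}

Let $K\supseteq k$ be a separably closed field, and let $Y$ be a curve over $K$ with an involution $\iota$. Put $H=H^0(Y,\Omega_{Y/K})^-$ and $d=\dim H$.

For $j\ge0$, let $\OO_j\subseteq\OO_Y$ be the subsheaf spanned over $K$ by the $p^j$-th powers. The relative Frobenius identifies it with the structure sheaf of $Y^{(p^j)}$. Thus $H^1(\OO_j)^-$ has dimension $d$, and the map $H^1(\OO_j)^-\to H^1(\OO_Y)^-$ is the linearization of the $j$-th iterate of Frobenius. Let $d_j$ be its rank. The sequence $d=d_0\ge d_1\ge\cdots$ is eventually equal to the stable rank $f$.

Assume that $f<d$, and let $m\ge1$ be the least integer with $d_m=f$. Let $N\subseteq H$ be the annihilator, under Serre duality, of the image of $H^1(\OO_m)\to H^1(\OO_Y)$. Since $H$ annihilates all invariant classes,
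\[
\dim N=d-f .
\]

\begin{lemma}\label{lem:phi}
There is a section $\phi\in H^0(Y,\OO_Y/\OO_m)^-$ whose differential $d\phi\in H$ is non-zero.
\end{lemma}

\begin{proof}
We have $H^0(\OO_j)^-=0$ for all $j$. So $H^0(\OO_Y/\OO_m)^-$ is the kernel of $H^1(\OO_m)^-\to H^1(\OO_Y)^-$, of dimension $d-d_m$. The kernel of the differential $\OO_Y\to\Omega_{Y/K}$ is $\OO_1$. The sections with $d\phi=0$ therefore form $H^0(\OO_1/\OO_m)^-$, which is the kernel of $H^1(\OO_m)^-\to H^1(\OO_1)^-$. This last map is the Frobenius twist of $H^1(\OO_{m-1})^-\to H^1(\OO_Y)^-$. Its kernel has dimension $d-d_{m-1}<d-d_m$.
\end{proof}

\subsection{Moving the branch points}\label{sec:moving}

Let $W\subseteq M_{X,n}$ be an integral subvariety, $K$ a separable closure of $k(W)$, and $\pi:Y\to X_K$ the generic cover. We keep the notation of \S\ref{sec:functions} and the assumption $f<d$. The branch points $x_i$ and the ramification points $R_i$ are $K$-rational. We index them by $I=\{1,\dots,2n\}$.

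Choose $u_i\in k(X)$ regular and \'etale at the image of $x_i:\mathrm{Spec}\,K\to X$. Choose a formal parameter $\tau_i$ on $Y$ at $R_i$ with
\[
\tau_i^2=u_i-u_i(x_i),\qquad\text{so that}\qquad\iota^*\tau_i=-\tau_i .
\]
Let $T=\mathrm{Der}_k(K)$, a $K$-vector space of dimension $\dim W$. For $\partial\in T$ put $v_i(\partial)=\partial(u_i(x_i))\in K$. Since $M_{X,n}$ is \'etale over $X^{(2n)}$, the field $K$ is separably algebraic over the subfield generated over $k$ by the $u_i(x_i)$. Hence
\begin{equation}\label{eq:inj}
T\to K^I,\quad\partial\mapsto(v_i(\partial))_i,\quad\text{is injective.}
\end{equation}
For $\eta\in H$, let $\eta_i$ be the value of $\eta/d\tau_i$ at $R_i$. This defines a linear map $H\to K^I$.

For $S\subseteq I$ put $R_S=\sum_{i\in S}R_i$ and
\[
A(S)=H^0\big(Y,\OO_Y(R_S)/\OO_m\big)^- .
\]
Near $R_i$, an element $\phi\in A(S)$ is represented by an anti-invariant rational function. Its expansion has the form $\sum_{j}\phi_{i,j}\tau_i^{\,j}$, with $j\ge-1$ odd and with $\phi_{i,-1}=0$ if $i\notin S$. The expansion is unique up to $K[[\tau_i^{p^m}]]$, so the coefficients $\phi_{i,j}$ with $j<p$ depend only on $\phi$.

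\begin{lemma}\label{lem:residue}
For all $\psi\in A(I)$ and $\eta\in N$ we have $\sum_{i\in I}\psi_{i,-1}\eta_i=0$.
\end{lemma}

\begin{proof}
Up to sign, the sum is the Serre pairing of $\eta$ with the image in $H^1(\OO_Y)$ of the polar part of $\psi$, a section of $\OO_Y(R_I)/\OO_Y$. By naturality of connecting maps, this class is the image of $\psi$ under
\[
H^0(\OO_Y(R_I)/\OO_m)\to H^1(\OO_m)\to H^1(\OO_Y).
\]
So $N$ annihilates it.
\end{proof}

Each $\partial\in T$ extends to a derivation of $K(X)$ that kills $k(X)$, and then uniquely to $K(Y)$. The extension commutes with $\iota$, and preserves the local rings of $Y$ where $\pi$ is \'etale. It preserves $\OO_m$ everywhere, because $\partial(ag^{p^m})=\partial(a)g^{p^m}$ for $a\in K$. Thus $\partial$ acts on the sheaf of rational functions modulo $\OO_m$.

\begin{lemma}\label{lem:derivative}
Let $\phi\in A(S)$, and let $\partial\in T$ satisfy $v_i(\partial)=0$ for all $i\in S$. Then $\partial\phi\in A(I)$. For all $i\in I$ and all odd $j$ with $1\le j<p$,
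\begin{equation}\label{eq:lower}
(\partial\phi)_{i,j-2}=\partial(\phi_{i,j-2})-\tfrac j2\,v_i(\partial)\,\phi_{i,j}.
\end{equation}
\end{lemma}

\begin{proof}
The formula
\[
\sum_j a_j\tau_i^{\,j}\longmapsto\sum_j\partial(a_j)\tau_i^{\,j}-\tfrac12v_i(\partial)\sum_j ja_j\tau_i^{\,j-2}
\]
defines a derivation of $K((\tau_i))$ which equals $\partial$ on $K$ and kills $u_i=u_i(x_i)+\tau_i^2$. Since $K(Y)$ is finite and separable over $K(u_i)$, it agrees with $\partial$ on $K(Y)$. This gives \eqref{eq:lower}. The coefficient of $\tau_i^{-3}$ in $\partial\phi$ is $\frac12v_i(\partial)\phi_{i,-1}$, and for each $i$ one of the two factors vanishes.
\end{proof}

If $U$ is a subspace of $T$ or of $H$, we write $U_S$ for its image in $K^S$. The next proposition is the main step.

\begin{proposition}\label{prop:partition}
There is a partition $I=S\sqcup Z$ such that
\begin{enumerate}
\item $\dim T_S+\dim N_S\le|S|$;
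\item $\phi_{i,j}=0$ for all $\phi\in A(S)$, all $i\in Z$ and all $j<p$.
\end{enumerate}
\end{proposition}

\begin{proof}
The empty set satisfies (1). Let $S$ be a maximal subset satisfying (1), and let $Z=I-S$. Let $T'$ and $N'$ be the kernels of $T\to K^S$ and $N\to K^S$. For $S'\subseteq Z$ we have $\dim T_{S\cup S'}=\dim T_S+\dim T'_{S'}$, and likewise for $N$. By maximality,
\begin{equation}\label{eq:max}
\dim T'_{S'}+\dim N'_{S'}>|S'|\qquad\text{for every non-empty }S'\subseteq Z .
\end{equation}

Let $\phi\in A(S)$, and put $S'=\{i\in Z:\phi_{i,1}\ne0\}$. Take $\partial\in T'$ and $\eta\in N'$, and apply Lemma~\ref{lem:residue} to $\partial\phi$. The terms with $i\in S$ vanish because $\eta_i=0$. By \eqref{eq:lower} with $j=1$, what remains is
\[
\sum_{i\in S'}\phi_{i,1}\,v_i(\partial)\,\eta_i=0 .
\]
So $T'_{S'}$ and $N'_{S'}$ are orthogonal for a non-degenerate bilinear form on $K^{S'}$. By \eqref{eq:max}, $S'$ is empty. This proves (2) for $j\le1$. By \eqref{eq:lower}, it also shows that $\partial\phi$ has no pole at $R_i$ for $i\in Z$. Hence $T'$ preserves $A(S)$.

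Now fix $i\in Z$. Taking $S'=\{i\}$ in \eqref{eq:max}, we find $\partial\in T'$ with $v_i(\partial)\ne0$. Let $j$ be odd with $3\le j<p$, and suppose that the coefficient of $\tau_i^{\,j-2}$ vanishes on all of $A(S)$. It then vanishes for both $\phi$ and $\partial\phi$, so \eqref{eq:lower} gives $\phi_{i,j}=0$. Part (2) follows by induction.
\end{proof}

\subsection{Computing the dimensions of the strata}

\begin{proof}[Proof of Theorem~\ref{thm:all}(1)]
Let $W$ be a component of $V_f(M_{X,n})$ with its reduced structure. The bound increases with $f$, so we may assume that $f$ is the stable rank at the generic point of $W$. If $f=d$, then $\dim W\le2n=f+n-h+1$. So assume $f<d$. Take $S$ and $Z$ as in Proposition~\ref{prop:partition}, and put $z=|Z|$.

Consider the line bundle
\[
L_S=(\pi_*\OO_Y(R_S))^-=L^{-1}\Big(\sum_{i\in S}x_i\Big)
\]
on $X_K$. Its degree is $|S|-n=n-z$. Taking polar parts gives an exact sequence
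\[
0\to H^0(L_S)\to K^S\to H^1(\OO_Y)^-,
\]
whose last map is dual to $H\to K^S$. Therefore $h^0(L_S)=|S|-\dim H_S$. Since $N$ has codimension $f$ in $H$, we have $\dim N_S\ge\dim H_S-f$. By \eqref{eq:inj} and Proposition~\ref{prop:partition}(1),
\begin{equation}\label{eq:bound}
\dim W\le\dim T_S+z\le|S|-\dim N_S+z\le f+h^0(L_S)+z .
\end{equation}
We distinguish two cases.
\begin{enumerate}
\item Suppose $h^0(L_S)=0$. The section $\phi$ of Lemma~\ref{lem:phi} lies in $A(\varnothing)\subseteq A(S)$. For $i\in Z$, its expansion lies in $\tau_i^pK[[\tau_i^2]]$ by Proposition~\ref{prop:partition}(2). The non-zero regular form $d\phi$ thus vanishes to order at least $p+1$ at $R_i$. Hence
\[
(p+1)z\le\deg\Omega_{Y/K}=2n+4h-4 .
\]
\item Suppose $h^0(L_S)>0$. Every section of $L_S$ defines an element of $A(S)$. For $i\in Z$, a local generator of $L_S$ at $x_i$ has order $1$ in $\tau_i$. By Proposition~\ref{prop:partition}(2), every section of $L_S$ therefore vanishes at $x_i$. So $L_S(-\sum_{i\in Z}x_i)$, of degree $n-2z$, has the same non-zero space of sections as $L_S$. Apply Riemann--Roch if this bundle is non-special, and Clifford's theorem if it is special. We obtain
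\[
h^0(L_S)+z\le\max\{n-z-h+1,\ \lfloor n/2\rfloor+1\}.
\]
\end{enumerate}
In both cases $h^0(L_S)+z\le\beta(n)$, and \eqref{eq:bound} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second term in $\beta(n)$ is at most $n-h+1$ exactly when $n\ge2h-1$. The third is at most $n-h+1$ exactly when
\[
(p-1)n>(p+5)h-2p-6 .
\]
This means $n\ge4h-5$ for $p=3$ and $n\ge\lfloor5h/2\rfloor-3$ for $p=5$. For $p\ge7$ it follows from $n\ge2h-1$. Thus $\beta(n)=n-h+1$ for $n\ge n_0$. By Theorem~\ref{thm:all}(1) and Proposition~\ref{prop:lower}, every component of $V_f(M_{X,n})$ has dimension $\rho$. None lies in $V_{f-1}(M_{X,n})$, which has smaller dimension.

Let $n>n_0$. The function $\beta$ is non-decreasing and $\beta(n-1)=n-h\ge1$. Hence $\dim V_{f'}(M_{X,n'})\le f'+n-h$ for all $0\le n'<n$ and $f'\ge0$. Corollary~\ref{cor:boundary} now gives
\[
\dim\big(V_f(\mb_{X,n})-M_{X,n}\big)\le f+n-h=\rho-1 .
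\]
By Proposition~\ref{prop:lower}, $V_f(\mb_{X,n})$ is non-empty and none of its components lies in the boundary.
\end{proof}

\subsection{The case of a general curve}

When the base may move, a single function $\phi$ gives enough relations.

\begin{lemma}\label{lem:general}
Let $h\ge2$, $n\ge0$ and $f\ge0$. For $X$ in a dense open subset of $\M_h$ we have $\dim V_f(M_{X,n})\le n-h+1+f$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the Deligne--Mumford stack of curves of genus $g=2h-1+n$ with an involution having $2n$ fixed points. It is unramified over $\M_g$, and it maps to $\M_h$ by taking the quotient. Let $W$ be a reduced component of the locus of stable rank at most $f$ in an \'etale chart of $\mathcal R$. By the theorem on the dimension of general fibers, it suffices to prove that $\dim W\le3h-3+2n-(d-f)$. We may assume that $f$ is the generic stable rank on $W$.

Let $Y$ be the generic curve over a separable closure $K$ of $k(W)$. The Kodaira--Spencer map $\kappa:\mathrm{Der}_k(K)\to H^1(Y,T_{Y/K})^+$ is injective. Its target is dual to $H^0(\Omega_{Y/K}^{\otimes2})^+$, of dimension $3h-3+2n$. This settles the case $f=d$. For $f<d$, take $\phi$ as in Lemma~\ref{lem:phi}. It is enough to show that the image of $\kappa$ annihilates $d\phi\cdot N$, which has dimension $d-f$.

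Choose an affine open cover of $Y$ on which $\phi$ lifts to regular functions $\phi_a$. By smoothness, $\partial\in\mathrm{Der}_k(K)$ lifts to a derivation $\partial_a$ on each chart, and the cocycle $\partial_a-\partial_b$ represents $\kappa(\partial)$. Its contraction with $d\phi$ is
\[
(\partial_a-\partial_b)\phi_a=(\partial_a\phi_a-\partial_b\phi_b)-\partial_b(\phi_a-\phi_b).
\]
The first term on the right is a coboundary, and the second has values in $\OO_m$. So $\kappa(\partial)\cup d\phi$ comes from $H^1(\OO_m)$, and $N$ annihilates it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(2)]
Intersect the ordinary locus of $\M_h$, which is open and dense by \cite{FvdG}, with the open sets of Lemma~\ref{lem:general} for the finitely many pairs $(n,f)$ with $n<n_0$ and $f\le n+h-1$. Let $X$ lie in this intersection. Together with Theorem~\ref{thm:main}, we get $\dim V_f(M_{X,n})\le n-h+1+f$ for all $n,f\ge0$. In particular, $V_f(M_{X,n})$ is empty if $\rho<0$. Since $f_X=h$, Corollary~\ref{cor:boundary} shows that for $n\ge1$ the boundary part of $V_f(\mb_{X,n})$ has dimension at most $\rho-1$. Proposition~\ref{prop:lower} gives the rest.
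\end{proof}

\section{Double covers with the same $p$-rank as $X$}\label{sec:same}

When $n$ is small and $X$ is special, the points supplied by Proposition~\ref{prop:lower} might all lie in the boundary. Normalizing them still produces useful smooth covers.

\begin{proof}[Proof of Corollary~\ref{cor:same}]
By Lemma~\ref{lem:boundary}, the normalization of a non-split point of $V_0(\mb_{X,n})$ is a connected double cover of $p$-rank $f_X$ with at most $2n$ branch points.

If $f_X>0$, take $n=h-1$. Then $V_0(\mb_{X,n})$ is non-empty by Proposition~\ref{prop:lower}. It contains no split point, since a split point has $c\ge1$ and so $f(L,D)\ge f_X$. If $f_X=0$, take $n=h+1$. Then $V_0(\mb_{X,n})$ has dimension at least $2$, while its split points form a set of dimension at most $1$. The last assertion is Lemma~\ref{lem:general} with $f=0$ and $n<h-1$.
\end{proof}

\section{Explicit families of excess dimension}\label{sec:explicit}

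We use two known results. The first is the Deuring--Shafarevich formula \cite{Su}: a $\mathbb Z/p\mathbb Z$-cover $Y\to C$ with $b$ branch points satisfies $f_Y-1=p(f_C-1)+b(p-1)$. The second is that, for $a\ge2$, the smooth hyperelliptic curves of genus $a$ and $p$-rank $0$ form a non-empty locus of dimension $a-1$ \cite[Theorem 1]{GP}.

Theorem~\ref{thm:all}(3) follows by taking $a$ large in the next statement.

\begin{proposition}
Let $a\ge2$ with $p\nmid a+2$. Let $X$ be the curve $w^p-w=x^{2a+4}$, of genus $h=(p-1)(2a+3)/2$, and put
\[
n=pa+\frac{p+1}2=\frac p{p-1}h-p+\frac12 .
\]
Then $n-h+1=a+3-p$, whereas $\dim V_0(M_{X,n})\ge a+1$.
\end{proposition}

\begin{proof}
Let $Q$ be the set of monic squarefree polynomials $q$ of degree $2a+1$ such that $C_q:y^2=q(x)$ has $p$-rank $0$. Affine changes of $x$ give each hyperelliptic curve a two-dimensional family of such equations, so $\dim Q=a+1$.

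For $q\in Q$, let $Y_q$ be the normalization of $X\times_{\Po}C_q$. The map $x:X\to\Po$ is \'etale over $\mathbb A^1$ and totally ramified over $\infty$. Hence $q(x)$ has $p(2a+1)$ simple zeros on $X$ and a single pole, of odd order. So $Y_q\to X$ has $p(2a+1)+1=2n$ branch points, and they determine $q$. On the other hand, $Y_q\to C_q$ is a $\mathbb Z/p\mathbb Z$-cover with one branch point. Therefore $f_{Y_q}=pf_{C_q}=0$.
\end{proof}

\begin{remark}\label{rem:stable}
In $\overline{\M}_g$, excess can persist for all large $n$. Let $h\ge2$ and $n\ge3$. Take a hyperelliptic curve $C$ of genus $n-1$ and $p$-rank $0$, and attach two copies of a pointed curve $(X,x)$ at conjugate points of $C$. The result is a limit of double covers of $X$ whose $2n$ branch points all tend to $x$. Its $p$-rank is $2f_X$, so it belongs to the stratum with $f=f_X$. These curves depend on $(n-2)+1+1=n$ parameters, which exceeds $\rho=n-h+1+f_X$ whenever $f_X\le h-2$.
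\end{remark}

\textbf{Question.} What is the least $n_0$ for which the dimension formula of Theorem~\ref{thm:main} holds for all curves of genus $h$? For fixed $p$, is it asymptotic to $\frac p{p-1}h$?

\appendix
\section{Loci of small stable rank}\label{app}

This appendix proves Proposition~\ref{prop:lower}. The first lemma is a version for vector bundles of the purity of the $p$-rank stratification and of the cycle class formula in \cite{vdG}.

\begin{lemma}\label{lem:chern}
Let $B$ be an integral projective variety, and let $\E$ be a vector bundle of rank $d$ on $B$ with a $p$-linear endomorphism $\Phi$. For $0\le f\le d$, put $r=d-f$, and let $B_f$ be the locus where $\Phi$ has stable rank at most $f$. Then $B_f$ is closed, and its components have codimension at most $r$. If $B_f$ is empty, then $c_r(\E)\cap[B]=0$ in the rational Chow group.
\end{lemma}

\begin{proof}
We may assume $r\ge1$. Let $\mathbb M\cong\mathbb A^{d^2}$ be the space of $p$-linear endomorphisms of $k^d$, and let $\mathbb M_f$ be the closed cone of those with stable rank at most $f$. An endomorphism lies in $\mathbb M_f$ if and only if there is a flag $0=E_0\subset\dots\subset E_r$, with $\dim E_j=j$, such that each $E_j$ is sent into $E_{j-1}$. The pairs consisting of such a flag and endomorphism form a vector bundle of rank $d^2-\sum_{j=1}^r(d-j+1)$ over a flag variety of dimension $\sum_{j=1}^r(d-j)$. The flag is unique when the nilpotent part is a single Jordan block of size $r$. So $\mathbb M_f$ is irreducible of codimension $r$. Locally, $B_f$ is the preimage of $\mathbb M_f$ under a morphism to the smooth variety $\mathbb M$. This proves the first assertion.

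The group $\mathrm{GL}_d$ acts linearly on $\mathbb M$ by change of basis. The class of $\mathbb M_f$ in the equivariant Chow ring $A^*_{\mathrm{GL}_d}(\mathbb M)=\mathbb Z[c_1,\dots,c_d]$ (see \cite{EG}) is a polynomial $P$ of weighted degree $r$. For any $(B,\E,\Phi)$, pulling back along the section $\Phi$ represents $P(c(\E))\cap[B]$ by a cycle supported on $B_f$.

Apply this on $(\mathbb P^r)^{r-1}$ to $\OO^{\oplus(f+1)}\oplus\bigoplus_{j=1}^{r-1}\mathrm{pr}_j^*\OO(1)$, with $\Phi$ equal to Frobenius on the first summand and zero on the second. Here $B_f$ is empty, so $P$ vanishes when $c_r$ is set to zero. Thus $P=\lambda c_r$ for an integer $\lambda$. The scalar matrices act on $\mathbb M$ with the single weight $1-p$. The class of the cone $\mathbb M_f$ in $A^*_{\mathbb G_m}(\mathbb M)=\mathbb Z[t]$ is therefore a positive multiple of $((1-p)t)^r$. Hence $\lambda\ne0$, and the second assertion follows.
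\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\mathcal D$ be the universal divisor on $X\times X^{(2n)}$, and let $\mathcal L$ be a Poincar\'e bundle. Over a connected component of $\mb_{X,n}$, the bundles $\mathcal L^2$ and $\OO(\mathcal D)$ differ by a line bundle from the base. That line bundle becomes a square on some finite surjective cover by an integral variety $B$. (Write it as a difference of very ample bundles, and pull back along the maps that square the projective coordinates.) After twisting $\mathcal L$, we may assume $\mathcal L^2\cong\OO(\mathcal D)$ on $X\times B$.

We now have a family of double covers over $B$. The sheaf $\E=R^1\mathrm{pr}_{B*}\mathcal L^{-1}$ is locally free of rank $d$, and Frobenius acts on its fibers with stable rank $f(L,D)$. Put $r=d-f$, so that $2n-r=\rho$. Lemma~\ref{lem:chern} gives closedness and the lower bound on the dimension. It remains to show that $c_r(\E)$ is numerically non-trivial when $r\le2n$.

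We use standard formulas on symmetric powers \cite[Chapter VIII]{ACGH}. They hold in $\ell$-adic cohomology, since $X$ lifts to characteristic $0$. Let $e$ be the class of a point of $X$. On $X^{(2n)}$, let $\xi$ be the class of the locus of divisors containing a given point, and let $\theta$ be the pullback of the theta class. Then
\[
[\mathcal D]=2ne+\delta+\xi,\qquad\delta^2=-2e\theta,\qquad e\delta=e^2=0,\qquad
\int_{X^{(2n)}}\frac{\theta^j}{j!}\,\xi^{2n-j}=\binom hj\quad(j\le2n),
\]
where $\delta$ is the mixed K\"unneth component. Grothendieck--Riemann--Roch for $X\times B\to B$ gives
\[
\mathrm{ch}(\E)=-\mathrm{pr}_{B*}\big(\exp(-[\mathcal D]/2)\,(1+(1-h)e)\big)=\exp(-\xi/2)\,(d+\theta/4).
\]
So $\mathrm{ch}(\E^\vee)=\exp(\xi/2)(d-\theta/4)$. The Chern character $d-\theta/4$ corresponds to the total Chern class $\exp(-\theta/4)$, and twisting by $\xi/2$ yields
\[
c_r(\E^\vee)=\sum_{j=0}^r\binom{d-j}{f}\frac{(-\theta/4)^j}{j!}\Big(\frac\xi2\Big)^{r-j}.
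\]
Let $b$ be the degree of $B\to X^{(2n)}$. Then
\[
\int_Bc_r(\E^\vee)\,\xi^{2n-r}=\frac b{2^r}\sum_{j=0}^h\binom hj\Big(-\frac12\Big)^j\binom{d-j}f .
\]
The sum on the right is the coefficient of $t^f$ in
\[
\sum_{j=0}^h\binom hj\Big(-\frac12\Big)^j(1+t)^{d-j}=(1+t)^{n-1}\Big(\frac12+t\Big)^h .
\]
It is positive for $0\le f\le d$. By Lemma~\ref{lem:chern}, $V_f(\mb_{X,n})$ is non-empty.
\end{proof}

\end{document}
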